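\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\sset}{s\mathcal{S}\!\mathit{et}}
\newcommand{\sdot}{S_{\bullet}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\oY}{\overline{Y}}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ttimes}[1]{\underset{#1}{\times}}
\DeclareMathOperator{\Ar}{Ar}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\id}{id}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
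\newtheorem{rmk}[thm]{Remark}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\begin{document}

\title[A short comparison of Waldhausen constructions]{A short proof of the comparison of Waldhausen constructions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bergner, Osorno, Ozornova, Rovelli, and Scheimbauer showed that their generalized $\sdot$-construction recovers the classical ones for exact categories, for stable and proto-exact $(\infty,1)$-categories, and for exact functors. We give a short proof. One explicit retraction replaces the theorem of Ehlers and Porter on which the comparison rested, and the relative case is read off from a fiber product formula.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Waldhausen's $\sdot$-construction \cite{Wal} organizes the exact sequences of a category into a simplicial object, from which one obtains algebraic $K$-theory. It has since been adapted to stable and exact $(\infty,1)$-categories \cite{Bar,BGT,DK}. Bergner, Osorno, Ozornova, Rovelli, and Scheimbauer introduced a version whose input is an \emph{augmented stable double Segal space} \cite{BOORSa}. In \cite{BOORSb} they attached a nerve to each of the classical inputs and proved the following two results.

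\begin{thmA}
Let $Y$ be the nerve of an exact category, a stable quasi-category, a proto-exact quasi-category, or an exact functor. Then $Y$ is an augmented stable double Segal space.
\end{thmA}

\begin{thmB}
There are natural maps from the classical $\sdot$-constructions to the generalized one, as follows.
\begin{enumerate}
\item For an exact category $\cA$, an isomorphism $\sdot^e(\cA)\to\sdot(N^e\cA)$.
\item For a stable quasi-category $\cQ$ and a proto-exact quasi-category $\cA$, levelwise acyclic Kan fibrations $\sdot^s(\cQ)\to\sdot(N^s\cQ)$ and $\sdot^{pe}(\cA)\to\sdot(N^{pe}\cA)$.
\item For an exact functor $f$, a levelwise weak equivalence $\sdot^{\rel}(f)\to\sdot(N^{\rel}f)$.
\end{enumerate}
\end{thmB}

Here we give a short proof of both: see Theorems \ref{thm:nerve} and \ref{thm:compare}, Corollaries \ref{cor:stable} and \ref{cor:exact}, and Theorems \ref{thm:relnerve} and \ref{thm:relcompare}. Exact functors between proto-exact quasi-categories are allowed throughout.

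The difficulty in Theorem B is one of coherence. The classical construction uses diagrams on the whole staircase $\Ar[n]=\{(i,j)\mid 0\le i\le j\le n\}$, whereas the generalized one sees only the union $K_n$ of the rectangles inside it. One has to show that $K_n\subset\Ar[n]$ is inner anodyne. We do so in a few lines, by observing that the formula
\[ (i,j,t)\longmapsto\bigl(\min(i,\lfloor t\rfloor),\ \max(j,\lceil t\rceil)\bigr) \]
exhibits this inclusion as a retract of its own pushout-product with a spine inclusion (Lemma \ref{lem:key}).

The statement of that lemma is known. In \cite{BOORSb} it is imported from Ehlers and Porter \cite[Theorem 6.1]{EP}, who prove the finer fact, not needed here, that the inclusion is a finite composite of pushouts of inner horn inclusions. Liu and Zheng derive it from gluing lemmas for nerves of posets, proved using joins and left and right anodyne maps \cite[\S\S4 and 6]{LZ}. Raptis and Steimle reach the corresponding statement about associated $\infty$-categories through an inductive analysis of the arrow double category \cite[\S3]{RS}. Our argument needs no filtration or induction. It is modeled on Joyal's presentation of an inner horn inclusion as a retract of a pushout-product \cite[Proposition 2.3.2.1]{HTT}; we have not seen it applied to $K_n$ before.

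The second simplification concerns exact functors. The comparison in \cite[\S5]{BOORSb} goes through the localized model structure of \cite{BOORSa}, a criterion for injective fibrancy, and the computation of a left adjoint. We use instead the codiagonal formula of Artin and Mazur \cite{AM}, in which the map in question simply forgets one factor of a fiber product. The remaining steps, namely the verification of Theorem A and the passage from Lemma \ref{lem:key} to Theorem B, follow the ideas of \cite{BOORSb}, carried out once rather than case by case.

We therefore treat proto-exact quasi-categories first, then specialize to exact categories and stable quasi-categories, and finish with the relative construction. No result of \cite{BOORSa,BOORSb,EP,LZ,RS} is used. The textbook facts about quasi-categories that we need are stated in the appendix.

\section{Augmented stable double Segal spaces}

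We recall the definitions from \cite[\S1]{BOORSb}. A \emph{space} is a simplicial set, and we identify posets and categories with their ordinary nerves.

Let $\Sigma$ be $\Delta\times\Delta$ with a new terminal object $[-1]$. A \emph{preaugmented bisimplicial space} is a functor $Y\colon\Sigma^{\op}\to\sset$, that is, a bisimplicial space together with a map $Y_{-1}\to Y_{0,0}$. We picture a point of $Y_{q,r}$ as a grid with rows $0,\dots,q$ and columns $0,\dots,r$, and we write
\[ \oY_{q,r}=Y_{q,r}\ttimes{Y_{0,0}}Y_{-1} \]
for the fiber product formed at the lower left corner $(q,0)$.

\begin{defn}\label{def:asds}
We call $Y$ an \emph{augmented stable double Segal space} if the following maps are weak equivalences, all fiber products being taken in the homotopy sense.
\begin{enumerate}
\item (Segal condition.) The Segal maps $X_m\to X_1\times_{X_0}\dots\times_{X_0}X_1$, for $m\ge2$, of each simplicial space $X=Y_{q,\bullet}$ and $X=Y_{\bullet,r}$.
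\item (Stability.) The two maps $Y_{1,1}\to Y_{1,0}\times_{Y_{0,0}}Y_{0,1}$ that record the first column and first row (the \emph{span}), respectively the last column and last row (the \emph{cospan}).
\item (Augmentation.) The source map $\oY_{1,0}\to Y_{0,0}$ and the target map $\oY_{0,1}\to Y_{0,0}$.
\end{enumerate}
\end{defn}

Say that $Y$ is \emph{face-fibrant} if its values are Kan complexes and its face maps, as well as $Y_{-1}\to Y_{0,0}$, are Kan fibrations. In that case the strict fiber products above are homotopy fiber products.

\begin{defn}
Let $p\colon\Sigma\to\Delta$ be given by the ordinal sum $p(q,r)=[q+1+r]$ and by $p(-1)=[0]$. The \emph{generalized $\sdot$-construction} is the right Kan extension $\sdot=p_*$.
\end{defn}

In particular $\sdot$ preserves limits. By the pointwise formula for $p_*$, a simplex of $S_nY$ is a pair $(y,z)$ of the following kind. To all sequences $\bi=(i_0\le\dots\le i_q)$ and $\bj=(j_0\le\dots\le j_r)$ in $[n]$ with $i_q\le j_0$, it assigns a simplex $y(\bi\mid\bj)$ of $Y_{q,r}$, compatibly with omitting and repeating indices. To each $k\in[n]$, it assigns a lift $z(k)$ of $y(k\mid k)$ to $Y_{-1}$. The next lemma is the augmented form of the formula of \cite{AM}.

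\begin{lem}\label{lem:formula}
The simplices $y_k=y(0,\dots,k\mid k,\dots,n)$ and $z(k)$ define an isomorphism
\[ S_nY\cong\oY_{0,n}\ttimes{Y_{0,n-1}}\oY_{1,n-1}\ttimes{Y_{1,n-2}}\cdots\ttimes{Y_{n-1,0}}\oY_{n,0}, \]
where each fiber product matches $y_{k-1}$ without its first column with $y_k$ without its last row.
\end{lem}

\begin{proof}
Every $k$ with $i_q\le k\le j_0$ expresses $y(\bi\mid\bj)$ as the image of $y_k$ under a bisimplicial operator. These $k$ form a nonempty interval. Hence the $y_k$ determine $y$, and they define such a family exactly when consecutive ones match.
\end{proof}

\section{The $\sdot$-construction for proto-exact $(\infty,1)$-categories}

We use the definition of \cite[\S4]{BOORSb}, which goes back to \cite{DK}.

\begin{defn}
A \emph{proto-exact quasi-category} is a quasi-category $\cA$ with two classes of morphisms $\cM$ and $\cE$, each containing the equivalences and closed under homotopy and composition, such that:
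\begin{enumerate}
\item[(P1)] $\cA$ has a zero object, maps out of zero objects lie in $\cM$, and maps into zero objects lie in $\cE$;
\item[(P2)] a span (or cospan) with one leg in $\cM$ and the other in $\cE$ has a pushout (or pullback), in which each new edge lies in the class of the leg opposite to it;
\item[(P3)] a square with horizontal edges in $\cM$ and vertical edges in $\cE$ is cartesian if and only if it is cocartesian.
\end{enumerate}
A bicartesian square as in (P3) is called \emph{exact}. An \emph{exact functor} is one that preserves zero objects and exact squares.
\end{defn}

For a subposet $D\subset[q]\times[r]$, call a diagram $D\to\cA$ \emph{exact} if it sends every square $\{i\le i'\}\times\{j\le j'\}$ contained in $D$ to an exact square. Degenerate squares are included; they require horizontal edges to go to $\cM$ and vertical edges to $\cE$. Exactness is invariant under equivalence of diagrams, so it singles out a union of components of $J(\cA^D)$, the largest Kan complex in $\cA^D$.

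\subsection{The proto-exact nerve}

\begin{defn}
The \emph{proto-exact nerve} $N^{pe}\cA$ is the preaugmented bisimplicial space in which $(N^{pe}\cA)_{q,r}\subset J(\cA^{[q]\times[r]})$ consists of the exact diagrams and $(N^{pe}\cA)_{-1}\subset J(\cA)$ consists of the zero objects.
\end{defn}

\begin{thm}\label{thm:nerve}
The nerve $Y=N^{pe}\cA$ is a face-fibrant augmented stable double Segal space.
\end{thm}

\begin{proof}
Face-fibrancy follows from Proposition \ref{prop:J} and Remark \ref{rmk:components}. We show that each map in Definition \ref{def:asds}, formed with strict fiber products, is a base change of an acyclic Kan fibration.

\emph{Segal condition.} Let $\Sp[r]\subset[r]$ be the spine. Restriction along $[q]\times\Sp[r]\subset[q]\times[r]$ is an acyclic Kan fibration by Propositions \ref{prop:anodyne} and \ref{prop:J}. Since bicartesian squares paste and $\cM$ is closed under composition, a grid is exact if and only if its strips $[q]\times\{j-1,j\}$ are. So the Segal map of $Y_{q,\bullet}$ is a base change of this restriction. The other direction is symmetric.

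\emph{Stability.} By (P2), a span with horizontal leg in $\cM$ and vertical leg in $\cE$ has a pushout. By (P2) and (P3), a square extending it is exact if and only if it is cocartesian. So the span map is a base change of the map in Proposition \ref{prop:kan}(a). The cospan map is dual.

\emph{Augmentation.} By (P1), a chain $0\to a_0\to\dots\to a_n$ that starts at a zero object has its edges in $\cM$ if and only if $a_0\to\dots\to a_n$ does. So for every $n\ge0$ the map
\begin{equation}\label{eq:zero}
\oY_{0,1+n}\longrightarrow Y_{0,n}
\end{equation}
that deletes the zero object is a base change of the map in Proposition \ref{prop:kan}(b). The case $n=0$ is one augmentation map, and the other is dual.
\end{proof}

\subsection{Comparing $\sdot$-constructions for proto-exact quasi-categories}

\begin{defn}
Let $\Ar[n]\subset[n]\times[n]$ be the poset of pairs $(i,j)$ with $i\le j$. The \emph{Waldhausen construction} of $\cA$ is the simplicial space $\sdot^{pe}(\cA)$ in which $S_n^{pe}(\cA)\subset J(\cA^{\Ar[n]})$ consists of the exact diagrams $F$ with every $F(k,k)$ a zero object.
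\end{defn}

Setting $y(\bi\mid\bj)=F\circ(\bi\times\bj)$ and $z(k)=F(k,k)$ defines a map of simplicial spaces, natural in $\cA$,
\[ c\colon\sdot^{pe}(\cA)\longrightarrow\sdot(N^{pe}\cA). \]

\begin{thm}\label{thm:compare}
The map $c$ is a levelwise acyclic Kan fibration. If $\cA$ is an ordinary category, then $c$ is an isomorphism.
\end{thm}

For $k\in[n]$, consider the rectangle $R_k=\{(i,j)\mid i\le k\le j\}\cong[k]\times[n-k]$ in $\Ar[n]$. Here is $\Ar[3]$, with $R_1$ in boldface:
\[
\begin{tikzcd}[row sep=small, column sep=small]
00 \arrow[r] & \mathbf{01} \arrow[r]\arrow[d] & \mathbf{02} \arrow[r]\arrow[d] & \mathbf{03} \arrow[d]\\
& \mathbf{11} \arrow[r] & \mathbf{12} \arrow[r]\arrow[d] & \mathbf{13} \arrow[d]\\
& & 22 \arrow[r] & 23 \arrow[d]\\
& & & 33.
\end{tikzcd}
\]
Let $K_n=R_0\cup\dots\cup R_n$, where the union is taken in simplicial sets. The following lemma is the heart of the comparison.

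\begin{lem}\label{lem:key}
The inclusion $K_n\subset\Ar[n]$ is inner anodyne.
\end{lem}

\begin{proof}
Let $T=\{0,\frac12,1,\frac32,\dots,n\}\cong[2n]$, with spine $\Sp T$. By Proposition \ref{prop:anodyne}, the inclusion
\[ U=(K_n\times T)\cup(\Ar[n]\times\Sp T)\ \subset\ \Ar[n]\times T \]
is inner anodyne. Consider the order-preserving maps
\[ \Ar[n]\xrightarrow{\ \sigma\ }\Ar[n]\times T\xrightarrow{\ \rho\ }\Ar[n], \]
\[ \sigma(i,j)=(i,j,i),\qquad \rho(i,j,t)=\bigl(\min(i,\lfloor t\rfloor),\ \max(j,\lceil t\rceil)\bigr). \]
Then $\rho\sigma=\id$ and $\sigma(K_n)\subset U$. Also $\rho(U)\subset K_n$, for two reasons.
\begin{itemize}
\item The map $\rho$ never increases $i$ or decreases $j$, so it sends $R_k\times T$ into $R_k$.
\item Each simplex of $\Sp T$ has all its vertices $t$ within $\frac12$ of a single integer $k$. These satisfy $\lfloor t\rfloor\le k\le\lceil t\rceil$, so $\rho$ sends the product of $\Ar[n]$ with that simplex into $R_k$.
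\end{itemize}
Thus $K_n\subset\Ar[n]$ is a retract of $U\subset\Ar[n]\times T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:compare}]
The indices $k$ for which $R_k$ contains a given simplex of $K_n$ form an interval. Hence $K_n$ is obtained by gluing $R_0,\dots,R_n$ along the consecutive overlaps $R_{k-1}\cap R_k\cong[k-1]\times[n-k]$. Since $J(\cA^{(-)})$ turns colimits into limits, Lemma \ref{lem:formula} identifies $S_n(N^{pe}\cA)$ with the union of those components of $J(\cA^{K_n})$ whose diagrams are exact on each $R_k$ and zero on the diagonal.

Every square $\{i\le i'\}\times\{j\le j'\}$ in $\Ar[n]$ lies in a rectangle, namely $R_{i'}$. Therefore
\[
\begin{tikzcd}
S_n^{pe}(\cA) \arrow[r,"c"] \arrow[d,hook] & S_n(N^{pe}\cA) \arrow[d,hook]\\
J(\cA^{\Ar[n]}) \arrow[r] & J(\cA^{K_n})
\end{tikzcd}
\]
is a pullback. By Lemma \ref{lem:key} and Proposition \ref{prop:J}, the bottom map is an acyclic Kan fibration, and an isomorphism if $\cA$ is an ordinary category.
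\end{proof}

\section{The $\sdot$-construction for stable $(\infty,1)$-categories and exact categories}

A quasi-category $\cQ$ is \emph{stable} if it has a zero object, finite limits and finite colimits, and its cartesian and cocartesian squares coincide. It is then proto-exact, with every morphism in both $\cM$ and $\cE$. The stable nerve $N^s\cQ$ and the construction $\sdot^s(\cQ)$ of \cite[\S3]{BOORSb} are by definition $N^{pe}\cQ$ and $\sdot^{pe}(\cQ)$. So Theorems \ref{thm:nerve} and \ref{thm:compare} give the following.

\begin{cor}\label{cor:stable}
For a stable quasi-category $\cQ$, the nerve $N^s\cQ$ is an augmented stable double Segal space, and $c\colon\sdot^s(\cQ)\to\sdot(N^s\cQ)$ is a levelwise acyclic Kan fibration.
\end{cor}

An exact category $\cA$ in the sense of Quillen is proto-exact, with $\cM$ and $\cE$ the admissible monomorphisms and epimorphisms, and exact functors preserve exact squares; see \cite[Example 2.4.3]{DK} and \cite[Propositions 2.12, 2.15, and 5.2]{Buh}. In this case $J(\cA^D)$ is the groupoid of functors $D\to\cA$ and natural isomorphisms. Thus $N^{pe}\cA$ and $\sdot^{pe}(\cA)$ are the diagrams of groupoids denoted by $N^e\cA$ and $\sdot^e(\cA)$ in \cite[\S2]{BOORSb}.

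The embedding of groupoids in spaces is fully faithful, preserves limits, and preserves and reflects weak equivalences and fibrations \cite[\S2]{Hol}. All of our statements can therefore be read in groupoids. Let $\sdot^{\mathrm{Wald}}(\cA)\subset\sdot^e(\cA)$ be Waldhausen's original construction, given by the full subgroupoids of diagrams whose diagonal entries equal one chosen zero object.

\begin{cor}\label{cor:exact}
For an exact category $\cA$, the nerve $N^e\cA$ is an augmented stable double Segal groupoid. In
\[ \sdot^{\mathrm{Wald}}(\cA)\hookrightarrow\sdot^e(\cA)\xrightarrow{\ c\ }\sdot(N^e\cA) \]
the first map is a levelwise equivalence and the second is an isomorphism.
\end{cor}

\begin{proof}
The first map is essentially surjective, since we may replace each diagonal entry by the chosen zero object along the unique isomorphism. The rest is Theorems \ref{thm:nerve} and \ref{thm:compare}.
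\end{proof}

\section{The relative $\sdot$-construction}

The \emph{initial path object} of a simplicial space $X$ is given by $(PX)_n=X_{1+n}$, the simplicial operators fixing the new initial vertex. Deleting that vertex defines $d_0\colon PX\to X$. For a preaugmented bisimplicial space $Y$, set
\[ (PY)_{q,r}=Y_{1+q,r},\qquad (PY)_{-1}=\oY_{1,0}, \]
with the projection $\oY_{1,0}\to Y_{1,0}$ as structure map. The map $d_0\colon PY\to Y$ deletes the top row, and in degree $-1$ it is the projection to $Y_{-1}$. Note that
\begin{equation}\label{eq:bar}
\overline{(PY)}_{q,r}\cong\oY_{1+q,r}.
\end{equation}

\begin{defn}
Let $f\colon\cA\to\cB$ be an exact functor of proto-exact quasi-categories, for instance of exact categories. Its \emph{relative nerve} and \emph{relative $\sdot$-construction} are the pullbacks of $d_0$ along $f$:
\[ N^{\rel}f=P(N^{pe}\cB)\ttimes{N^{pe}\cB}N^{pe}\cA,\qquad
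\sdot^{\rel}(f)=P\sdot^{pe}(\cB)\ttimes{\sdot^{pe}(\cB)}\sdot^{pe}(\cA). \]
\end{defn}

\subsection{The relative nerve}

\begin{thm}\label{thm:relnerve}
The relative nerve $N^{\rel}f$ is an augmented stable double Segal space.
\end{thm}

We first treat the path object.

\begin{lem}\label{lem:path}
If $Y$ is a face-fibrant augmented stable double Segal space, then so is $PY$, and $d_0\colon PY\to Y$ is a levelwise Kan fibration.
\end{lem}

\begin{proof}
The maps required to be fibrations are face maps of $Y$, or base changes of a face map or of $Y_{-1}\to Y_{0,0}$. All fiber products below are homotopy fiber products.

\emph{Segal condition.} In the second variable it is inherited from $Y$. For the first variable, let $X=Y_{\bullet,r}$, and index faces by their vertices. By induction on the degree, it suffices to show that for $m\ge2$ the first map in
\[ X_{m+1}\longrightarrow X_{\{0,\dots,m\}}\ttimes{X_{\{0,m\}}}X_{\{0,m,m+1\}}\longrightarrow X_{\{0,\dots,m\}}\ttimes{X_{\{m\}}}X_{\{m,m+1\}} \]
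is a weak equivalence. This holds because the second map and the composite are weak equivalences, by the Segal condition for $X$.

\emph{Stability.} Each stability map of $PY$ is the first map in
\[ Y_{2,1}\longrightarrow Y_{2,0}\ttimes{Y_{1,0}}Y_{1,1}\longrightarrow Y_{2,0}\ttimes{Y_{0,0}}Y_{0,1}. \]
For the span we keep the first column, together with the rows $\{0,1\}$ and then the row $0$. For the cospan we keep the last column, together with the rows $\{0,2\}$ and then the row $2$. The second map is a weak equivalence by the stability of $Y$. So is the composite, since the Segal condition and two uses of stability give
\[ Y_{2,1}\simeq Y_{1,1}\ttimes{Y_{0,1}}Y_{1,1}\simeq Y_{1,0}\ttimes{Y_{0,0}}Y_{1,1}\simeq Y_{1,0}\ttimes{Y_{0,0}}Y_{1,0}\ttimes{Y_{0,0}}Y_{0,1}\simeq Y_{2,0}\ttimes{Y_{0,0}}Y_{0,1}. \]
Here the square reduced first is the lower one for the span and the upper one for the cospan.

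\emph{Augmentation.} By \eqref{eq:bar}, the two maps are $\oY_{2,0}\to Y_{1,0}$, deleting the last row, and $\oY_{1,1}\to Y_{1,0}$, deleting the first column. The Segal map and the cospan map of $Y$ identify them with the first projections out of
\[ \oY_{2,0}\simeq Y_{1,0}\ttimes{Y_{0,0}}\oY_{1,0}\qquad\text{and}\qquad\oY_{1,1}\simeq Y_{1,0}\ttimes{Y_{0,0}}\oY_{0,1}. \]
These projections are homotopy base changes of the augmentation maps of $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:relnerve}]
By Theorem \ref{thm:nerve} and Lemma \ref{lem:path}, $N^{\rel}f$ is a levelwise homotopy pullback of augmented stable double Segal spaces. The conditions in Definition \ref{def:asds} pass to it because homotopy limits commute with each other.
\end{proof}

\subsection{Comparing relative $\sdot$-constructions}

\begin{thm}\label{thm:relcompare}
There is a natural levelwise weak equivalence $\sdot^{\rel}(f)\to\sdot(N^{\rel}f)$. If $\cA$ and $\cB$ are exact categories, it is a levelwise acyclic fibration of groupoids.
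\end{thm}

\begin{proof}
Let $Y=N^{pe}\cB$, and label the elements of $[1+n]$ as $\bot<0<\dots<n$. Define $e\colon P(\sdot Y)\to\sdot(PY)$ by sending $(y,z)$ to $(y',z')$, where
\[ y'(\bi\mid\bj)=y(\bot,\bi\mid\bj),\qquad z'(k)=\bigl(y(\bot,k\mid k),\,z(k)\bigr). \]
This is a map of simplicial spaces over $\sdot Y$. By \eqref{eq:bar}, the formula of Lemma \ref{lem:formula} for $S_n(PY)$ is the formula for $S_{1+n}Y$ with its first factor removed. That is,
\[ S_{1+n}Y\cong\oY_{0,1+n}\ttimes{Y_{0,n}}S_n(PY), \]
and $e$ is the second projection. So $e$ is levelwise a base change of the acyclic Kan fibration \eqref{eq:zero}.

Since $\sdot$ preserves pullbacks, the maps $c$ and $e$ induce
\[ \sdot^{\rel}(f)\longrightarrow P(\sdot Y)\ttimes{\sdot Y}\sdot(N^{pe}\cA)\longrightarrow\sdot(PY)\ttimes{\sdot Y}\sdot(N^{pe}\cA)\cong\sdot(N^{\rel}f). \]
The second map is a base change of $e$. For exact categories the first is an isomorphism by Theorem \ref{thm:compare}, and we are done.

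In general, the maps $d_0$ for $\sdot^{pe}(\cB)$ and $\sdot Y$ are restrictions along $\Ar[n]\subset\Ar[1+n]$ and $K_n\subset K_{1+n}$ between unions of components. They are therefore Kan fibrations, so the source and target of the first map are homotopy pullbacks. By Theorem \ref{thm:compare}, that map is a levelwise weak equivalence.
\end{proof}

\appendix
\stepcounter{section}
\section*{Appendix: Standard facts about quasi-categories}

Besides the pasting law for cartesian and cocartesian squares \cite[Lemma 4.4.2.1]{HTT}, we have used the following facts. Inner anodyne maps are characterized by a left lifting property, so they are closed under retracts.

\begin{prop}[{\cite[Tag 00JA]{Ker}, \cite[Corollary 2.3.2.4]{HTT}}]\label{prop:anodyne}
The spine inclusion $\Sp[m]\subset[m]$ is inner anodyne. If $K\subset L$ is any inclusion of simplicial sets and $K'\subset L'$ is inner anodyne, then $(K\times L')\cup(L\times K')\subset L\times L'$ is inner anodyne.
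\end{prop}

\begin{prop}[{\cite[\S1 and Propositions 4.9, 4.10]{JT}, \cite[Corollary 2.3.2.5]{HTT}}]\label{prop:J}
For a quasi-category $\cA$, the functor $K\mapsto J(\cA^K)$ takes colimits to limits, monomorphisms to Kan fibrations, and inner anodyne maps to acyclic Kan fibrations. If $\cA$ is an ordinary category, it takes inner anodyne maps to isomorphisms.
\end{prop}

The last sentence holds because inner horns have unique fillers in each of the ordinary categories $\cA^{[m]}$.

\begin{rmk}\label{rmk:components}
A Kan fibration restricts to a Kan fibration between any unions of components of its source and target, provided that it maps the one into the other.
\end{rmk}

Finally, we need two instances of the uniqueness of Kan extensions, along with their duals.

\begin{prop}[{\cite[Proposition 4.3.2.15]{HTT}}]\label{prop:kan}
Let $\cA$ be a quasi-category. The following restriction maps are acyclic Kan fibrations.
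\begin{enumerate}
\item[(a)] The map from the space of cocartesian squares in $\cA$ to the space of those spans that admit a pushout.
\item[(b)] If $\cA$ has an initial object, the map $d_0$ from the subspace of $J(\cA^{[1+n]})$ of chains starting at an initial object to $J(\cA^{[n]})$.
\end{enumerate}
\end{prop}

\end{document}
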